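\documentclass[12pt, oneside]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{setspace}
\usepackage[round]{natbib}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem*{ADTh}{Arrow--Debreu Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathcal{E}}

\title{An Arrow--Debreu Theorem for Incomplete Preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\onehalfspacing

\begin{abstract}
We study existence of competitive equilibrium when completeness is deleted from the classical axioms, so that preferences are closed, convex, and monotone preorders. The theorems for non-ordered preferences with an open strict part do not cover this case. We show that the Arrow--Debreu Theorem becomes false: one consumer with an incomplete preference can destroy all equilibria. Our main result is that it remains true generically. Equilibria always exist for a dense set of endowments, and they exist for a residual set as soon as one consumer has a smooth complete preference. We also characterize the limits of demand and of equilibrium prices, and we prove existence at every interior endowment under quasiconcave multi-utility representations.\vspace{10pt}\\
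\noindent \textit{Keywords:} incomplete preferences, competitive equilibrium, generic existence, maximum theorem.\vspace{10pt}\\
\noindent \textit{JEL classifications:} C62, D11, D51.
\end{abstract}

\maketitle

\section{Introduction}

The first question to ask of a model of competitive markets is whether it has an equilibrium. For exchange economies, the answer of \citet{AD} takes the following form:

\begin{ADTh}
If each of finitely many consumers has a strictly positive endowment and a complete, transitive, continuous, convex, and monotone preference on $\R^L_+$, then a competitive equilibrium exists.
\end{ADTh}

Since \citet{MC}, it has been common to say that completeness plays no role in this result. That claim rests on a particular reading of continuity, namely that the \emph{strict} preference is open. Much of the theory of incomplete preferences assumes instead that the \emph{weak} preference is closed, as it is for Pareto orderings and for the continuous multi-utility models of \citet{DMO} and \citet{EO}. By a theorem of \citet{Sch71}, a monotone preorder on $\R^L_+$ that is continuous in both senses must be complete. Thus no closed and monotone preorder that is actually incomplete satisfies the openness assumption.

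The traditional proof does not adapt either. It relies on Berge's Maximum Theorem, and \citet{GR} show that the conclusion of that theorem easily fails for closed incomplete preferences. Here is a variant of their opening example.

\begin{example}\label{ex:intro}
A consumer owns the bundle $(1,1)$ and weakly prefers one bundle to another when it is ranked at least as high by both $u(b)=2b_1+b_2$ and $v(b)=b_1+2b_2$. Keeping her endowment is optimal if and only if $1/2<p_1/p_2<2$. At $p_1/p_2=2$ she can afford $(0,3)$, which she strictly prefers. Her demand does not have a closed graph, and her strict preference is not open.
\end{example}

In this example there is a way out, since we can let the consumer maximize $u+v$. For a general closed convex preference no such substitute is available. \citet{GR}, who motivate their work by the fixed-point approach to equilibrium, look for further assumptions that restore the closed graph. We ask what can be said about equilibrium without further assumptions of this kind. The answer has two parts: 1) the Arrow--Debreu Theorem is false without completeness, and 2) it is true for a dense set of endowments and, if one consumer is smooth, for all endowments outside a meager set. The positive results allow any number of goods and any number of consumers with arbitrary closed, convex, and monotone preorders.

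Section~\ref{s:prelim} fixes notation. Section~\ref{s:simple} proves existence for quasiconcave multi-utility preferences, and Section~\ref{s:counter} gives an economy without equilibrium. Section~\ref{s:char} characterizes limits of equilibria and deduces dense existence. Section~\ref{s:generic} contains the main result, Theorem~\ref{th:generic}. Earlier work is reviewed in Section~\ref{s:lit} and open questions in Section~\ref{s:disc}. The proofs are collected in Appendix~\ref{s:proofs}.

\section{Preliminaries}\label{s:prelim}

There are $L\geq 2$ goods. Let $X:=\R^L_+$, $\one:=(1,\dots,1)$, and $\Delta:=\{p\in X\mid p\cdot\one=1\}$. We write $x\gg y$ if every coordinate of $x-y$ is positive. Budget sets are $B(p,w):=\{x\in X\mid p\cdot x\leq w\}$, where $p\in\Delta$ and $w\geq0$.

By a \textit{preference} we mean a preorder $\succsim$ on $X$. Its strict part is $\succ$, its symmetric part is $\sim$, and $U(x):=\{v\in X\mid v\succsim x\}$. A bundle $x\in A$ is \textit{maximal in} $A$ if no $v\in A$ satisfies $v\succ x$. A preference is \textit{standard} if it is
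\begin{enumerate}
\item \textit{continuous}: $\succsim$ is closed in $X\times X$;
\item \textit{monotone}: $x\gg y$ implies $x\succ y$;
\item \textit{convex}: if $y\succsim x$, $v\succsim x$, and $\alpha\in(0,1)$, then $\alpha y+(1-\alpha)v\succsim x$, with strict preference if $y\succ x$.
\end{enumerate}
For complete and continuous preferences, (3) is equivalent to the convexity axiom of \citet{AD}.

An \textit{economy} consists of standard preferences $\succsim_0,\dots,\succsim_k$. Endowments $\omega=(\omega_0,\dots,\omega_k)$ range over $\Omega:=(\R^L_{++})^{k+1}$. An \textit{allocation} is an element $x$ of $X^{k+1}$, and its \textit{total} is $\bar x:=\sum_i x_i$. An \textit{equilibrium at} $\omega$ is a pair $(p,x)\in\Delta\times X^{k+1}$ such that $\bar x=\bar\omega$ and each $x_i$ is $\succsim_i$-maximal in $B(p,p\cdot\omega_i)$. Our object of study is
\[
\E:=\{\omega\in\Omega\mid \text{there is an equilibrium at }\omega\}.
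\]
A subset of $\Omega$ is \textit{residual} if it contains a countable intersection of open dense sets.

\section{A Simple Existence Theorem}\label{s:simple}

A nonempty family $\mathcal U$ of functions $X\to\R$ \textit{represents} $\succsim$ if $x\succsim y$ is equivalent to $u(x)\geq u(y)$ for all $u\in\mathcal U$. Call $u$ \textit{increasing} if $x\gg y$ implies $u(x)>u(y)$.

\begin{theorem}\label{th:simple}
If each preference in the economy is represented by a family of continuous, increasing, and quasiconcave functions, then $\E=\Omega$.
\end{theorem}

The families may be infinite, and their members need not be concave or strictly quasiconcave. Maximizing one member may therefore fail to produce a maximal bundle, while a sum of members may fail to be quasiconcave. The proof adds up supporting prices instead of utilities.

\section{A Counterexample}\label{s:counter}

Every standard preference is represented by some family of continuous functions \citep[Theorem 1]{EO}, so one might hope to extend Theorem~\ref{th:simple} to all of them. This cannot be done.

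\begin{theorem}\label{th:counter}
There is an economy with three goods and four consumers in which $\E\neq\Omega$. One consumer has a Cobb--Douglas utility, two have Leontief utilities, and only one has an incomplete preference.
\end{theorem}

We now describe the economy. For $d\in\R^2$, let $\ell_a(d):=ad_1+d_2$. Partition $\R^2$ into
\[
D_1:=\{d\mid d_2\leq0,\ \ell_2(d)\leq0\},\qquad D_2:=\{d\mid d_1\leq0<d_2\},
\]
and the remainder $D_3$. Define
\[
V(d):=
\begin{cases}
\{d'\mid \ell_{3/2}(d')\geq\ell_{3/2}(d),\ \ell_2(d')\geq\ell_2(d)\} & d\in D_1\\
\{d'\mid d'_2\geq d_2,\ \ell_{1/2}(d')\geq\ell_{1/2}(d),\ \ell_2(d')\geq\min\{\ell_2(d),0\}\} & d\in D_2\\
\{d'\mid d'\geq d\} & d\in D_3.
\end{cases}
\]
Consumer 1 does not care about good 3. Writing $d(b):=(b_1-5,b_2-5)$ for $b\in\R^3_+$, her preference is given by
\[
b'\succsim_1 b\iff d(b')\in V(d(b)),
\]
and her endowment is $\omega_1=(4,4,2)$. The other consumers have
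\begin{align*}
u_0(b)&=b_1b_2b_3, & \omega_0&=10^{-3}(1,1,1),\\
u_2(b)&=\min\{b_1/2,b_2,b_3\}, & \omega_2&=(5,2,1),\\
u_3(b)&=\min\{b_1,b_2/4,b_3\}, & \omega_3&=(2,9,1).
\end{align*}

To see what goes wrong, ignore the small consumer 0. When the market for good 3 clears, the Leontief consumers leave consumer 1 a bundle with $d=\tau(-1,3)$, where $\tau$ has the sign of $p_1-p_2$. If $p_1\leq p_2$, then $d\in D_1$, and she would pay $3/2$ units of good 2 per unit of good 1. If $p_1>p_2$, then $d\in D_2$, and she would sell some good 1 at $1/2$ unit of good 2 per unit. In both cases she can gain by trading further. The sales that she accepts shrink to zero as $\tau\downarrow0$, which is why this behavior is compatible with continuity.

The failure is not a matter of breaking ties. Whenever markets clear and the others optimize, consumer 1 has a better bundle that is strictly \emph{cheaper}.

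\section{A Characterization}\label{s:char}

Although optimality is not preserved by limits, we can say exactly what is.

\begin{definition}
A price $p\in\Delta$ \textit{supports} $x\in X$ if $v\succsim x$ implies $p\cdot v\geq p\cdot x$. It \textit{weakly supports} $x$ if $p\cdot v\geq p\cdot x$ for every $v$ in
\[
W(x):=\bigcup_{t>0}U(x+t\one).
\]
It (weakly) supports an allocation $x$ if it (weakly) supports each $x_i$ for $\succsim_i$. A \textit{weak equilibrium at} $\omega$ is a pair $(p,x)$ such that $p$ weakly supports $x$, $\bar x=\bar\omega$, and $p\cdot x_i=p\cdot\omega_i$ for all $i$.
\end{definition}

\begin{theorem}\label{th:char}
In every economy, the following are equivalent for $(\omega,p)\in\Omega\times\Delta$:
\begin{enumerate}
\item $p$ is a weak equilibrium price at $\omega$.
\item There is a sequence $(\omega^n,p^n)\to(\omega,p)$ such that $p^n$ is an equilibrium price at $\omega^n$.
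\end{enumerate}
Moreover, a weak equilibrium exists at every $\omega\in\Omega$. Hence $\E$ is dense in $\Omega$.
\end{theorem}

The substance of the theorem is that (1) implies (2). All consumers must be made exactly optimal by one common perturbation of prices, even when their upper contour sets have flat faces and jump from one bundle to the next. With a single consumer, the argument identifies the closure of the graph of demand.

\begin{corollary}\label{cor:demand}
Let $\succsim$ be standard, $w>0$, and $x\in B(p,w)$. There is a sequence $(p^n,w^n,x^n)\to(p,w,x)$ with $x^n$ maximal in $B(p^n,w^n)$ if and only if there is no $v\in B(p,w)$ such that $(v,x)$ lies in the interior of $\succ$ relative to $X\times X$.
\end{corollary}

In Example~\ref{ex:intro}, the comparison $(0,3)\succ(1,1)$ is not interior to $\succ$, and $(1,1)$ is indeed a limit of optimal choices as $p_1/p_2\uparrow2$.

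\section{A Generic Existence Theorem}\label{s:generic}

A dense set may be very small, so Theorem~\ref{th:char} leaves open the possibility that nonexistence is typical. We rule this out when one participant in the market is a textbook consumer.

\begin{definition}
A standard preference is \textit{smooth} if it is complete and, whenever $x$ is maximal in $B(p,w)$ with $w>0$, we have $x\gg0$, $p\gg0$, and $x$ is not maximal in any $B(p',w')$ with $p'\neq p$.
\end{definition}

Cobb--Douglas preferences are smooth. More generally, so is any standard preference with interior demand and a utility function that is continuously differentiable, with strictly positive gradient, on $\R^L_{++}$.

\begin{theorem}\label{th:generic}
If at least one preference in the economy is smooth, then $\E$ is residual in $\Omega$.
\end{theorem}

The remaining preferences are only required to be standard. Since consumer 0 in Section~\ref{s:counter} is smooth, the conclusion cannot be strengthened to $\E=\Omega$.

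Transversality is unavailable here, because the other consumers' demands need not even be upper hemicontinuous. The proof rests on two other ideas. First, a limit of equilibria \emph{is} an equilibrium if the convergence is fast enough and each consumer, other than the smooth one, becomes weakly better off along the sequence. Second, near any equilibrium there are many others at which those consumers are weakly better off, so many that their endowments are dense in an open set. We obtain this by bounding from below the topological dimension of a set of prices and incomes. Together, the two facts yield a winning strategy in the Banach--Mazur game.

\section{Related literature}\label{s:lit}

Existence without completeness was established by \citet{Sch69} for a continuum of traders, and by \citet{MC}, \citet{GMC}, and \citet{SS} for finitely many. These papers assume that strict preferences are open. \citet{HY} and \citet{PY} allow discontinuous preferences under the continuous inclusion property, which asks that improvements can be selected locally in a well-behaved way. Theorem~\ref{th:counter} shows that no condition which guarantees existence at every interior endowment can hold for all standard preferences. We use the theorem of \citet{SS} as a tool, applying it to auxiliary open relations.

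Equilibria with incomplete preferences defined by families of \emph{concave} utilities are studied by \citet{RS} and \citet{CD}, and \citet{Bade} takes a related approach to games. These papers exploit the link with complete preferences obtained by choosing or weighting utilities. Theorem~\ref{th:simple} dispenses with concavity by working with normal cones, a familiar device in quasiconvex optimization. Theorems~\ref{th:char} and~\ref{th:generic} use no representation, and by Theorems~\ref{th:simple} and~\ref{th:counter} they cover a strictly larger class.

Our starting point is \citet{GR}. They give conditions, on midpoints or on maximal domains of comparability, under which limits of maximal elements are maximal. Their feasible sets are more general than ours. Corollary~\ref{cor:demand} is confined to budget sets, but it describes all limits of maximal elements without such conditions. It is similar in spirit to the density theorem of \citet{ABB}.

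A counterexample followed by generic existence is also the pattern found for incomplete \emph{markets} by \citet{Hart} and \citet{DS}. There the discontinuity comes from budget sets and the methods are differential. Two of our arguments adapt classical ideas from geometry. Lemma~\ref{l:face} is a version of a theorem of \citet{Asp} that also controls the normal vector, and the last step of Lemma~\ref{l:local} adapts N\"obeling's argument on the coordinate projections of a set of given dimension.

\section{Discussion}\label{s:disc}

When continuity means that weak preferences are closed, completeness cannot be removed from the Arrow--Debreu Theorem. In the presence of a smooth consumer, however, it is needed only at a meager set of endowments, and under quasiconcave multi-utility representations it is not needed at all.

Three questions remain open. First, our notion of genericity is topological, and we have not shown that $\Omega\setminus\E$ has Lebesgue measure zero. Second, we do not know whether Theorem~\ref{th:generic} holds without a smooth consumer, whose main role in the proof is to keep prices from jumping. Third, we have treated only exchange economies, and it would be natural to add production.

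\appendix

\section{Proofs}\label{s:proofs}

We rely on the following published results.

\begin{fact}[\citealp{SS}]\label{f:SS}
Let $Y$ be a finite product of nonempty compact convex Euclidean sets $Y_j$. For each $j$, let $A_j:Y\rightrightarrows Y_j$ be continuous with nonempty compact convex values, and let $P_j:Y\rightrightarrows Y_j$ have an open graph and convex (possibly empty) values, with $y_j\notin P_j(y)$ for all $y$. Then there is $y\in Y$ such that $y_j\in A_j(y)$ and $A_j(y)\cap P_j(y)=\emptyset$ for all $j$.
\end{fact}

For a closed convex $C\subseteq\R^L$ and $q\in\R^L$, let $F(C,q)$ be the set of minimizers of $v\mapsto q\cdot v$ on $C$.

\begin{fact}[\citealp{AK}]\label{f:AK}
If $K\subseteq\R^L$ is nonempty, compact, and convex, and $1\leq m\leq L$, then $\{q\in\R^L\mid\dim F(K,q)\geq m\}$ is covered by countably many sets of finite $(L-m)$-dimensional Hausdorff measure.
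\end{fact}

This is the theorem on singular points of a convex function, applied to the support function of $K$; see also \citet{AAC}.

\begin{fact}[\citealp{HW}, Chapter III and Theorem VI 1]\label{f:dim}
Let $1\leq k\leq n$.
\begin{enumerate}
\item Every set of points of $\R^n$, each having fewer than $k$ rational coordinates, has topological dimension less than $k$.
\item A continuous map from a separable metric space of dimension less than $k$ into a $k$-dimensional cube can be uniformly approximated by continuous maps into the cube that omit its center.
\end{enumerate}
\end{fact}

\begin{fact}[Banach--Mazur; \citealp{Kec}, Theorem 8.33]\label{f:BM}
Let two players alternately choose nonempty open sets $G_1\supseteq G_1'\supseteq G_2\supseteq G_2'\supseteq\cdots$ in $\Omega$. If the second player has a strategy that ensures $\bigcap_nG_n\subseteq\E$, then $\E$ is residual.
\end{fact}

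We begin with some elementary properties and a general existence lemma.

\begin{lemma}\label{l:basic}
Let $\succsim$ be standard.
\begin{enumerate}
\item $x\geq y$ implies $x\succsim y$. Each $U(x)$ is closed and convex, and $U(x)+X=U(x)$.
\item If $x$ is maximal in $B(p,w)$, then $p\cdot x=w$ and $p$ supports $x$.
\item The set of pairs $(p,x)$ such that $p$ weakly supports $x$ is closed.
\item If $\succsim$ is complete, $p$ weakly supports $x$, and $p\cdot x>0$, then $x$ is maximal in $B(p,p\cdot x)$.
\item For $a\in X$, the function $e(p):=\inf\{p\cdot v\mid v\in U(a)\}$ is continuous on $\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $x\geq y$, let $t\downarrow0$ in $x+t\one\succ y$. The rest follows from the axioms.

(2) If $v\succsim x$ and $p\cdot v<w$, then $v+t\one\succ x$ is affordable for small $t>0$. So $p\cdot v\geq w$ for all $v\succsim x$, including $v=x$.

(3) Let $(p^n,x^n)\to(p,x)$, where $p^n$ weakly supports $x^n$, and let $v\succsim x+t\one$ with $t>0$. For large $n$ we have $x+t\one\geq x^n+(t/2)\one$, so $p^n\cdot v\geq p^n\cdot x^n$. Now take limits.

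(4) Here $\succ$ is open. If $v\succ x$, then $\lambda v\succ x+t\one$ for some $\lambda\in(0,1)$ and $t>0$. Hence $p\cdot v\geq p\cdot x/\lambda>p\cdot x$.

(5) As an infimum of linear functions, $e$ is upper semicontinuous. Given $\lambda\in(0,1)$, every $q\in\Delta$ near $p$ satisfies $q\geq\lambda p$, and so $e(q)\geq\lambda e(p)$.
\end{proof}

\begin{lemma}\label{l:exist}
Let $z\in X$, let $Q$ be a nonempty compact convex Euclidean set, and let $\varphi:\Delta\times Q\to Q$ be continuous. For $i=0,\dots,k$, suppose that
\begin{enumerate}
\item $C_i\subseteq X$ is nonempty, closed, and convex;
\item $P_i:X\rightrightarrows\R^L$ has convex values and an open graph in $X\times\R^L$, $x\notin P_i(x)$, $x+t\one\in P_i(x)$ for all $t>0$, and $P_i(x)\cap X\subseteq C_i$ whenever $x\in C_i$;
\item $w_i:\Delta\times Q\to\R$ is continuous, $w_i(p,s)>\inf_{v\in C_i}p\cdot v$, and $\sum_iw_i(p,s)=p\cdot z$.
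\end{enumerate}
Then there are $(p,s)\in\Delta\times Q$ and $y\in\prod_iC_i$ such that $\varphi(p,s)=s$, $\bar y\leq z$, and
\[
p\cdot v\geq p\cdot y_i=w_i(p,s)\qquad\text{for all } i\text{ and all } v\in P_i(y_i)\cap X.
\]
\end{lemma}

\begin{proof}
Since $\Delta\times Q$ is compact, there is $R>\max_lz_l$ such that, for all $i$ and $(p,s)$, the set $K_i:=C_i\cap[0,R]^L$ contains a bundle costing less than $w_i(p,s)$. The correspondence $(p,s)\mapsto K_i\cap B(p,w_i(p,s))$ is therefore continuous. Apply Fact~\ref{f:SS} to the following players. Consumer $i$ chooses $y_i\in K_i$ subject to this constraint and prefers the points of $P_i(y_i)\cap K_i$. An auctioneer chooses $p\in\Delta$ and prefers $q$ if $(q-p)\cdot(\bar y-z)>0$. A last player chooses $s\in Q$ subject to $s\in\{\varphi(p,s)\}$ and prefers nothing.

At the resulting point, $q\cdot(\bar y-z)\leq p\cdot(\bar y-z)\leq0$ for all $q\in\Delta$. Thus $\bar y\leq z$ and $y_i\ll R\one$. Suppose that $v\in P_i(y_i)\cap X$ and $p\cdot v<w_i(p,s)$. The set $P_i(y_i)$ is open and convex, and its closure contains $y_i$. So it contains $\lambda v+(1-\lambda)y_i$ for all $\lambda\in(0,1]$. For small $\lambda$ this bundle lies in $K_i$ and is affordable, which is impossible. Hence $p\cdot v\geq w_i(p,s)$ on $P_i(y_i)\cap X$. Taking $v=y_i+t\one$ and $t\downarrow0$ gives $p\cdot y_i=w_i(p,s)$.
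\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:simple}]
Fix a consumer. The open sets $\{(x,y)\mid u(x)<u(y)\}$, $u\in\mathcal U$, cover the complement of $\succsim$. By the Lindel\"of property, a sequence $u_1,u_2,\dots$ in $\mathcal U$, possibly with repetitions, represents $\succsim$. Let
\[
N_j(x):=\{n\in X\mid n\cdot v\geq n\cdot x\text{ whenever }u_j(v)>u_j(x)\}.
\]
This is a convex cone, it contains a nonzero vector by separation, and $N_j$ has a closed graph. Let $n\in N_j(x)$. Considering $v+t\one$ shows that $u_j(v)\geq u_j(x)$ implies $n\cdot v\geq n\cdot x$. If $n\cdot x>0$, considering $\lambda v$ with $\lambda<1$ shows that $u_j(v)>u_j(x)$ implies $n\cdot v>n\cdot x$.

Let $N(x)$ be the set of $p\in\Delta$ for which there are $n_j\in N_j(x)$ with
\[
n_j\cdot x=2^{-j}\,p\cdot x\quad\text{for all }j,\qquad\sum_{j\geq1}n_j\leq p.
\]
The values of $N$ are convex. Its graph is closed by a diagonal argument, since $0\leq n_j\leq\one$. If the $l$th coordinate of $x$ is zero, then $N(x)$ contains the $l$th unit vector (take all $n_j=0$). If $x\gg0$, choose $n_j\in N_j(x)$ with $n_j\cdot x=2^{-j}$. Their sum converges, and its normalization lies in $N(x)$. So $N(x)$ is never empty. Moreover, if $p\in N(x)$, $p\cdot x>0$, and $v\succ x$, then
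\begin{equation}\label{eq:strict}
p\cdot v\geq\sum_jn_j\cdot v>\sum_jn_j\cdot x=p\cdot x.
\end{equation}

Define $P(x):=\{v\in\R^L\mid n\cdot v>n\cdot x\text{ for all }n\in N(x)\}$. Doing this for each consumer, apply Lemma~\ref{l:exist} with $C_i=X$, $Q$ a point, $z=\bar\omega$, and $w_i=p\cdot\omega_i$. We obtain $(p,y)$.

Fix $i$, and let $h\in\R^L$ satisfy $n\cdot h\geq0$ for all $n\in N(y_i)$. Then $h$ is nonnegative in the coordinates in which $y_i$ vanishes. For $t>0$ and small $\lambda>0$ we therefore have $y_i+\lambda(h+t\one)\in P(y_i)\cap X$. It follows that $p\cdot h\geq0$. By separation, $p$ lies in the cone generated by the compact convex set $N(y_i)\subseteq\Delta$, so $p\in N(y_i)$. By \eqref{eq:strict}, $y_i$ is maximal in $B(p,p\cdot\omega_i)$. Finally, give the surplus $\bar\omega-\bar y\geq0$, whose value is zero, to consumer 0. Her new bundle is affordable and weakly better, so it is still maximal.
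\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:counter}]
\emph{Step 1: $\succsim_1$ is standard.} Each $V(d)$ contains $d$ and satisfies $V(d)+\R^2_+=V(d)$. We will use the identity $\ell_{3/2}(d)=\frac34\ell_2(d)+\frac14d_2$.

For transitivity, let $d'\in V(d)$ and $d''\in V(d')$. It is immediate that $d''\in V(d)$ if $d'\in D_3$, or if $d$ and $d'$ lie in the same region. Also, $d\in D_3$ forces $d'\in D_3$, and $d\in D_2$ forces $d'\notin D_1$. This leaves the case $d\in D_1$, $d'\in D_2$. Here $\ell_2(d'')\geq\min\{\ell_2(d'),0\}\geq\ell_2(d)$ and $d_2''\geq d_2'>0$. If $\ell_2(d')\geq0$, the identity gives $\ell_{3/2}(d'')>0\geq\ell_{3/2}(d)$. Otherwise it gives $\ell_{3/2}(d'')\geq\ell_{3/2}(d')\geq\ell_{3/2}(d)$. So $d''\in V(d)$.

For continuity, let $c^n\in V(d^n)$ and $(c^n,d^n)\to(c,d)$. We may assume that all $d^n$ lie in one region. Clearly $c\in V(d)$ if this region is $D_3$ or contains $d$. Since $D_1$ is closed, the only other case is $d^n\in D_2$ and $d_1\leq0=d_2$. Then $d\in D_1$, $c_2\geq d_2$, and $\ell_2(c)\geq\ell_2(d)$, so $c\in V(d)$ by the identity.

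Finally, $V(d)$ is convex and lies in a pointed cone with vertex $d$, so $d$ is an extreme point of $V(d)$. Let $c$ be a proper mixture of two distinct points of $V(d)$. If $d\in V(c)$, then $V(c)=V(d)$ and $c$ is not extreme in $V(c)$, which is impossible. So $c$ is strictly better than $d$. This gives convexity of $\succsim_1$. It also gives monotonicity, because every $c\gg d$ is the midpoint of $d$ and $2c-d$.

\emph{Step 2: the bundle left for consumer 1.} Suppose that markets clear at $p$ and that consumers 0, 2, and 3 optimize. Then $p\gg0$, because of consumer 0. Let $b$ be the bundle of consumer 1. By Lemma~\ref{l:basic}(2), it suffices to show that $p$ does not support $b$. This is clear if $b_3>0$, so assume that $b_3=0$.

Rescale $p$ so that $\max\{p_1,p_2\}=1$, and let $\gamma:=|p_1-p_2|$ and $m:=(p_1+p_2+p_3)/3$. Consumers 2, 3, and 0 demand $(2+\tau)(2,1,1)$, $(2+\sigma)(1,4,1)$, and $\omega_0+\zeta$, where
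\[
\tau=\frac{p_1-p_3}{2p_1+p_2+p_3},\qquad\sigma=\frac{p_2-p_3}{p_1+4p_2+p_3},\qquad\zeta_l=\frac{m-p_l}{1000\,p_l}.
\]
Hence $b=(5,5,0)-\tau(2,1,1)-\sigma(1,4,1)-\zeta$, and $\tau+\sigma+\zeta_3=0$.

The price $p_3$ lies weakly between $p_1$ and $p_2$, as otherwise $\tau$, $\sigma$, and $\zeta_3$ would have the same strict sign. So the denominators of $\tau$ and $\sigma$ lie in $[1,6]$, and $|m-p_l|\leq\gamma$ for each $l$. If $p_3\leq0.1$, then one of $\tau,\sigma$ is at least $0.15$, the other is at least $-0.1$, and $\zeta_3>0$. This is impossible, so $p_3>0.1$ and $|\zeta_3|\leq0.01\gamma$. From $|\tau|+|\sigma|\geq\gamma/6$ and $|\sigma|\leq|\tau|+0.01\gamma$ we get $|\tau|\geq0.07\gamma$. Also, $|\tau|\leq1$ and $\tau$ has the sign of $p_1-p_2$. Eliminating $\sigma$, we find that $d:=d(b)$ satisfies
\[
d_1=-\tau+\zeta_3-\zeta_1,\qquad d_2=3\tau+4\zeta_3-\zeta_2,\qquad\ell_2(d)=\tau+6\zeta_3-2\zeta_1-\zeta_2.
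\]

\emph{Step 3: $p$ does not support $b$.} Suppose that $p_1\leq p_2=1$. Then $\tau\leq-0.07\gamma$, $\zeta_1\geq0$, and $|\zeta_2|\leq0.001\gamma$. Therefore $d\in D_1$ and $b_2>0$. A small move from $b$ in the direction $(1,-3/2,0)$ is weakly preferred and strictly lowers cost.

Suppose that $p_2<p_1=1$. Then $\tau\geq0.07\gamma>0$ and $|\zeta_1|\leq0.001\gamma$, so $d_1<0$ and $b_1>0$. In particular, $d\in D_1\cup D_2$. If $p_2<1/2$, a small move in the direction $(-1,2,0)$ is weakly preferred in either region and strictly lowers cost. If $p_2\geq1/2$, then $|\zeta_2|\leq0.002\gamma$, so $\ell_2(d)\geq0.006\gamma>0$ and $d\in D_2$. Now a small move in the direction $(-1,1/2,0)$ is weakly preferred and strictly lowers cost.
\end{proof}

Theorem~\ref{th:char} requires three more lemmas. The first produces weakly supported allocations, and the other two turn weak support into maximality.

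\begin{lemma}\label{l:weak}
Let $a$ be an allocation and let $z,Q,\varphi,w_i$ be as in Lemma~\ref{l:exist}, with $C_i=U_i(a_i)$. Then there are $(p,s)$ with $\varphi(p,s)=s$ and an allocation $y$ weakly supported by $p$ such that $\bar y=z$, $y_i\succsim_ia_i$, and $p\cdot y_i=w_i(p,s)$ for all $i$.
\end{lemma}

\begin{proof}
Let $P_i(x):=\{v\in\R^L\mid v-t\one\in U_i(x+t\one)\text{ for some }t>0\}$. This is a nested union of convex subsets of $U_i(x)$. It contains $x+t\one$ for all $t>0$, and by monotonicity it does not contain $x$. If $t$ witnesses $v\in P_i(x)$, then $t/2$ witnesses $v'\in P_i(x')$ for all $(x',v')$ within $t/2$ of $(x,v)$ in the maximum norm. So the graph is open, and Lemma~\ref{l:exist} gives $(p,s,y)$. If $v\in W_i(y_i)$, then $v+t\one\in P_i(y_i)$ for all small $t>0$. Hence $p$ weakly supports $y$. Adding the surplus $z-\bar y\geq0$, whose value is zero, to $y_0$ preserves all the required properties.
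\end{proof}

\begin{lemma}\label{l:face}
Let $C\subseteq\R^L$ be closed and convex, and let $c\in F(C,q)$ lie outside the relative interior of $F(C,q)$. Then every neighborhood of $(q,c)$ contains a pair $(q',c')$ with $c'\in F(C,q')$ and $\dim F(C,q')<\dim F(C,q)$.
\end{lemma}

\begin{proof}
Translate so that $c=0$. Let $F:=F(C,q)$, let $Z$ be its linear span, and let $m:=\dim Z\geq1$. Then $q\perp Z$ and $q\cdot v\geq0$ on $C$. Choose a unit vector $n\in Z$ with $n\cdot v\geq0$ on $F$. Let $\pi$ be the orthogonal projection onto $H:=\{v\in Z\mid n\cdot v=0\}$, and let $K:=\{v\in C\mid\|v\|\leq1\}$.

For $\varepsilon>0$ and $\eta\in H^\perp$ with $\|\eta\|\leq\varepsilon^2$, let $c'$ minimize
\[
(q+\varepsilon n+\eta)\cdot v+\tfrac12\|\pi v\|^2
\]
over $v\in K$, and set $q':=q+\varepsilon n+\eta+\pi c'$. The first-order condition says that $c'\in F(K,q')$. Comparison with $v=0$ gives
\[
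q\cdot c'+\tfrac12\|\pi c'\|^2\leq\varepsilon+\varepsilon^2\qquad\text{and}\qquad n\cdot c'\leq\varepsilon.
\]
Thus any limit point $v$ of such minimizers as $\varepsilon\to0$ satisfies $v\in F$, $\pi v=0$, and $n\cdot v=0$, so that $v=0$. It follows that $(q',c')\to(q,0)$ uniformly in $\eta$.

Fix $\varepsilon$ so small that, for every $\eta$, the pair $(q',c')$ lies in the given neighborhood and $\|c'\|<1$. By convexity, $c'\in F(C,q')$ and $\dim F(C,q')=\dim F(K,q')$. The projection of $q'$ onto $H^\perp$ is $q+\varepsilon n+\eta$, which fills a ball of dimension $L-m+1$ as $\eta$ varies. By Fact~\ref{f:AK}, $\dim F(K,q')<m$ for some $\eta$.
\end{proof}

\begin{lemma}\label{l:approx}
Let $p$ weakly support the allocation $x$. There is a sequence $(p^n,y^n)$ in $\Delta\times X^{k+1}$ such that $p^n\to p$, $\bar y^n\to\bar x$, and, for every $i$,
\[
y_i^n\succsim_ix_i,\qquad y_i^n\text{ is maximal in }B(p^n,p^n\cdot y_i^n),\qquad p^n\cdot y_i^n\to p\cdot x_i.
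\]
If $(p,x)$ is a weak equilibrium at $\omega\in\Omega$, then there are $\omega^n\to\omega$ such that $(p^n,y^n)$ is an equilibrium at $\omega^n$ for all large $n$.
\end{lemma}

\begin{proof}
Let $O$ be an open neighborhood of $(p,\bar x)$ in $\Delta\times\R^L$. Let $\mathcal S$ be the set of pairs $(q,y)$ such that $(q,\bar y)\in O$, $q$ supports $y$, and $y_i\in W_i(x_i)$ for all $i$. Note that $y_i\in W_i(x_i)$ implies $U_i(y_i)\subseteq W_i(x_i)$.

For an allocation $y$, put $C(y):=\sum_iU_i(y_i)$. This set is convex, it is closed because the summands are closed subsets of $X$, and $C(y)+X=C(y)$. In particular, $F(C(y),q)\neq\emptyset$ implies $q\geq0$. By transitivity we have the following property:
\begin{itemize}
\item[$(*)$] If $q\in\Delta$ and $c\in F(C(y),q)$, write $c=\bar y'$ with $y_i'\in U_i(y_i)$. For any such decomposition, $q$ supports $y'$ and $F(C(y'),q)\subseteq F(C(y),q)$.
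\end{itemize}

\emph{Step 1: $\mathcal S$ is nonempty.} For $t>0$, let $c_t$ be the point of $C_t:=\sum_iU_i(x_i+t\one)$ nearest to $\bar x-p$. Weak support gives $p\cdot(c_t-\bar x)\geq0$, and $\bar x+(k+1)t\one\in C_t$. Therefore
\[
\|c_t-\bar x\|^2+\|p\|^2\leq\|c_t-\bar x+p\|^2\leq\|(k+1)t\one+p\|^2.
\]
As $t\downarrow0$, we get $c_t\to\bar x$ and $q_t:=c_t-\bar x+p\to p$. Since $c_t\in F(C_t,q_t)$, normalizing $q_t$ and applying $(*)$ gives an element of $\mathcal S$ for small $t$.

\emph{Step 2: some element of $\mathcal S$ consists of maximal bundles.} Choose $(q,y)\in\mathcal S$ to minimize $\dim F(C(y),q)$. The allocations $y'$ with $\bar y'=\bar y$ and $y_i'\succsim_iy_i$ for all $i$ form a compact set, on which the Pareto preorder is closed. By the finite intersection property and Zorn's lemma, this set has a Pareto maximal element. By $(*)$, we may replace $y$ with it. So we assume that no allocation with total $\bar y$ Pareto dominates $y$.

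Suppose that $v\succ_jy_j$ and $q\cdot v\leq q\cdot y_j$ for some $j$, and let $h:=v-y_j$. Then $\bar y$ and $\bar y+h$ belong to $F(C(y),q)$. We claim that $\bar y-\varepsilon h\notin C(y)$ for all $\varepsilon>0$. Otherwise, $\bar y-\varepsilon h=\bar y'$ with $y_i'\succsim_iy_i$ for all $i$. Let $y''$ be $y$ with $y_j$ replaced by $v$. The allocation $(y'+\varepsilon y'')/(1+\varepsilon)$ has total $\bar y$ and, by convexity, Pareto dominates $y$. This proves the claim.

Consequently, $\bar y$ is not in the relative interior of $F(C(y),q)$. Lemma~\ref{l:face}, followed by normalization of the price and $(*)$, gives $(q',y')\in\mathcal S$ with $\dim F(C(y'),q')<\dim F(C(y),q)$. This contradicts minimality. So each $y_i$ is maximal in $B(q,q\cdot y_i)$.

\emph{Step 3: conclusion.} Shrinking $O$, we obtain $(p^n,y^n)$ with $(p^n,\bar y^n)\to(p,\bar x)$. The numbers $p\cdot(y_i^n-x_i)$ are nonnegative, because $y_i^n\in W_i(x_i)$, and their sum over $i$ tends to zero. Since the $y^n$ are bounded, $p^n\cdot y_i^n\to p\cdot x_i$. For the last assertion, set $\omega_i^n:=\omega_i+(p^n\cdot y_i^n-p^n\cdot\omega_i)\one$ for $i\geq1$, and $\omega_0^n:=\bar y^n-\sum_{i\geq1}\omega_i^n$.
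\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:char}]
Lemma~\ref{l:approx} shows that (1) implies (2). Under (2), the equilibrium allocations are bounded, and any limit point forms a weak equilibrium with $p$ by parts (2) and (3) of Lemma~\ref{l:basic}. To obtain a weak equilibrium at $\omega$, apply Lemma~\ref{l:weak} with $a=0$, $Q$ a point, $z=\bar\omega$, and $w_i=p\cdot\omega_i$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:demand}]
If $(v,x)$ is interior to $\succ$ and $p\cdot v\leq w$, then $(\lambda v,x)$ is also interior for some $\lambda\in(0,1)$. For all $(p',w',x')$ near $(p,w,x)$, the bundle $\lambda v$ lies in $B(p',w')$ and is strictly preferred to $x'$. So no sequence as in the statement exists.

Conversely, suppose that there is no such $v$. If $v\in W(x)$ and $t>0$, then $(v+t\one,x)$ is interior to $\succ$ by monotonicity. Hence $p\cdot v\geq w$ on $W(x)$. It follows that $p\cdot x=w$ and that $p$ weakly supports $x$. Now apply Lemma~\ref{l:approx} with $k=0$.
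\end{proof}

We turn to Theorem~\ref{th:generic}. Let consumer 0 be smooth. If $k=0$, the Arrow--Debreu Theorem applies, so assume that $k\geq1$. For an allocation $a$ and an open set $O\subseteq\Omega\times\Delta$, let $\E(a,O)$ be the set of $\omega$ at which there is an equilibrium $(p,x)$ such that
\[
(\omega,p)\in O\qquad\text{and}\qquad x_i\succsim_ia_i\quad\text{for }i=1,\dots,k.
\]

\begin{lemma}\label{l:local}
If $(p^*,x^*)$ is an equilibrium at $\omega^*$ and $O$ is an open neighborhood of $(\omega^*,p^*)$ in $\Omega\times\Delta$, then the closure of $\E(x^*,O)$ has nonempty interior.
\end{lemma}

\begin{proof}
Define $\E^w$ like $\E(x^*,O)$, but using weak equilibria. By Lemma~\ref{l:approx}, $\E^w$ lies in the closure of $\E(x^*,O)$. It is thus enough to show that $\E^w$ is not nowhere dense.

Let $z^*:=\bar\omega^*$. For $i\geq1$, let $e_i(p):=\inf\{p\cdot v\mid v\in U_i(x_i^*)\}$, and write $e=(e_1,\dots,e_k)$. By Lemma~\ref{l:basic}, $e$ is continuous and $e_i(p^*)=p^*\cdot\omega_i^*$. Also, $e_i(p)\leq p\cdot x_i^*$. For $\varepsilon>0$, let $Q_\varepsilon:=[\varepsilon,3\varepsilon]^k$. For $z\in X$, let $S(z,\varepsilon)$ be the set of $(p,w)\in\Delta\times\R^k$ such that $w-e(p)\in Q_\varepsilon$ and $p$ weakly supports some allocation $y$ with
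\[
\bar y=z,\qquad y_i\succsim_ix_i^*\ \text{ and }\ p\cdot y_i=w_i\quad\text{for }i=1,\dots,k.
\]
This set is compact by Lemma~\ref{l:basic}(3).

\emph{Step 1: as $(z,\varepsilon)\to(z^*,0)$, the points of $S(z,\varepsilon)$ converge uniformly to $(p^*,e(p^*))$.} Take any sequence of such points, together with the associated allocations, and pass to a subsequence converging to $(p,w,y)$. Then $w=e(p)$, $\bar y=z^*$, and $p$ weakly supports $y$. For $i\geq1$, we have $p\cdot y_i=e_i(p)\leq p\cdot x_i^*$. We also have $p^*\cdot y_i\geq p^*\cdot x_i^*$, because $y_i\succsim_ix_i^*$. Subtracting from the total gives
\[
p\cdot y_0\geq p\cdot x_0^*>0\qquad\text{and}\qquad p^*\cdot y_0\leq p^*\cdot x_0^*,
\]
where we used $x_0^*\gg0$. By the first inequality and Lemma~\ref{l:basic}(4), $y_0$ is maximal in $B(p,p\cdot y_0)$, and this set contains $x_0^*$. By the second inequality and completeness, $x_0^*\succsim_0y_0$. So $x_0^*$ is maximal in $B(p,p\cdot y_0)$ as well. Smoothness yields $p=p^*$.

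\emph{Step 2: for $(z,\varepsilon)$ near $(z^*,0)$, $S(z,\varepsilon)$ has topological dimension at least $k$.} For $(p,s)\in\Delta\times Q_\varepsilon$, put $w_i(p,s):=e_i(p)+s_i$ for $i\geq1$, and
\[
w_0(p,s):=p\cdot z-\sum_{i\geq1}w_i(p,s)\geq p\cdot(x_0^*+z-z^*)-3k\varepsilon.
\]
Since $x_0^*\gg0$, the function $w_0$ is positive when $(z,\varepsilon)$ is near $(z^*,0)$. The set $\tilde S:=\{(p,w-e(p))\mid(p,w)\in S(z,\varepsilon)\}$ is homeomorphic to $S(z,\varepsilon)$. By Lemma~\ref{l:weak} with $a=(0,x_1^*,\dots,x_k^*)$, every continuous $\varphi:\Delta\times Q_\varepsilon\to Q_\varepsilon$ satisfies $\varphi(p,s)=s$ at some $(p,s)\in\tilde S$.

Suppose that $\dim\tilde S<k$, and let $c$ be the center of $Q_\varepsilon$. By Fact~\ref{f:dim}(2), there is a continuous $g:\tilde S\to Q_\varepsilon\setminus\{c\}$ with $\|g(p,s)-s\|_\infty<\varepsilon$. Define
\[
\varphi:=c-\varepsilon\,\frac{g-c}{\|g-c\|_\infty}
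\]
on $\tilde S$, and extend it to a map $\Delta\times Q_\varepsilon\to Q_\varepsilon$ by Tietze's theorem. At a point of $\tilde S$ where $\varphi(p,s)=s$, we get $\|g(p,s)-s\|_\infty=\|g(p,s)-c\|_\infty+\varepsilon$. This is a contradiction.

\emph{Step 3: from dimension to endowments.} Identify $\omega$ linearly with $(z,T)$, where $z=\bar\omega$ and $T$ is the $k\times L$ matrix with rows $\omega_1,\dots,\omega_k$. Then $\omega^*=(z^*,T^*)$ and $T^*p^*=e(p^*)$. Since the budget equation of consumer 0 follows from the others by adding up, we have
\begin{equation}\label{eq:hit}
(p,Tp)\in S(z,\varepsilon)\ \text{ and }\ ((z,T),p)\in O\quad\Longrightarrow\quad(z,T)\in\E^w.
\end{equation}

Let $n:=L+k$. Below, $J$ ranges over the $k$-element subsets of $\{1,\dots,n\}$, and a subscript $J$ selects the corresponding rows. Fix an $n\times k$ matrix $A$ such that every $A_J$ is invertible, for instance a Vandermonde matrix. For an $n\times L$ matrix $M$ and $r\in\R^k$, define
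\[
f_M(p,w):=Aw-Mp\in\R^n,\qquad T(M,J,r):=A_J^{-1}\left(M_J+r\one^{\top}\right).
\]
Because $\one^\top p=1$ on $\Delta$, the equation $f_M(p,w)_J=r$ is equivalent to $w=T(M,J,r)p$.

For $M^*:=AT^*$, we have $f_{M^*}(p^*,e(p^*))=0$ and $T(M^*,J,0)=T^*$. By Step 1 and continuity, we can therefore fix $\varepsilon>0$ and an open neighborhood $\mathcal N$ of $(z^*,M^*)$ such that, for each $(z,M)\in\mathcal N$, Step 2 applies and
\[
\bigl((z,T(M,J,f_M(p,w)_J)),\,p\bigr)\in O\qquad\text{for all }(p,w)\in S(z,\varepsilon)\text{ and all }J.
\]
By \eqref{eq:hit}, all these endowments $(z,T(M,J,f_M(p,w)_J))$ belong to $\E^w$.

Now suppose that $\E^w$ is nowhere dense. For each $J$ and $r\in\mathbb Q^k$, the map $(z,M)\mapsto(z,T(M,J,r))$ is an affine surjection, so the preimage of $\E^w$ under it is nowhere dense. The pairs $(z,M)$ for which the linear map $f_M:\R^n\to\R^n$ is singular also form a nowhere dense set, because $A$ has rank $k$. By Baire's theorem, some $(z,M)\in\mathcal N$ avoids all these countably many sets. For this pair, $f_M(p,w)_J\notin\mathbb Q^k$ for all $(p,w)\in S(z,\varepsilon)$ and all $J$. Thus $f_M$ maps $S(z,\varepsilon)$ homeomorphically onto a set of points with fewer than $k$ rational coordinates. By Fact~\ref{f:dim}(1), $\dim S(z,\varepsilon)<k$, contrary to Step 2.
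\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:generic}]
We describe a strategy for the second player in Fact~\ref{f:BM}. She keeps track of an allocation $x^n$ and an open set $O_n\subseteq\Omega\times\Delta$ such that $\E(x^n,O_n)$ is dense in her move $G_n'$. She starts with $x^0:=0$, $O_0:=\Omega\times\Delta$, and $G_0':=\Omega$, for which density holds by Theorem~\ref{th:char}.

Suppose that the first player chooses $G_n\subseteq G_{n-1}'$. By density, there is an equilibrium $(p^n,x^n)$ at some $\omega^n\in G_n$ with $(\omega^n,p^n)\in O_{n-1}$ and $x_i^n\succsim_ix_i^{n-1}$ for $i\geq1$. Smoothness gives $p^n\gg0$. So the correspondence
\[
(\omega,p)\mapsto U_i(x_i^n)\cap B(p,p\cdot\omega_i),
\]
which has a closed graph, is bounded near $(\omega^n,p^n)$ and hence upper hemicontinuous there. By maximality, its value at $(\omega^n,p^n)$ consists of bundles indifferent to $x_i^n$. We can therefore choose an open neighborhood $O_n$ of $(\omega^n,p^n)$ such that
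\begin{enumerate}
\item[(a)] $O_n$ has diameter less than $1/n$, and its closure is a compact subset of $O_{n-1}\cap(G_n\times\Delta)$;
\item[(b)] for $(\omega,p)\in O_n$ and $i\geq1$, every bundle in $U_i(x_i^n)\cap B(p,p\cdot\omega_i)$ is within $1/n$ of a bundle indifferent to $x_i^n$.
\end{enumerate}
The projection of $O_n$ onto $\Omega$ is an open subset of $G_n$ that contains $\E(x^n,O_n)$. By Lemma~\ref{l:local}, it has a nonempty open subset in which $\E(x^n,O_n)$ is dense. The second player chooses this subset as $G_n'$.

By (a), $\bigcap_nO_n$ is a single point $(\omega,p)$, the sequence $(\omega^n,p^n)$ converges to it, and $\bigcap_nG_n=\{\omega\}$. It remains to show that $\omega\in\E$. Let $x$ be a limit point of the bounded sequence $(x^n)$. By Lemma~\ref{l:basic}, $(p,x)$ is a weak equilibrium at $\omega$, and $x_0$ is maximal in $B(p,p\cdot\omega_0)$.

Fix $i\geq1$. Since $x_i^m\succsim_ix_i^n$ for $m\geq n$, continuity gives $x_i\succsim_ix_i^n$ for all $n$. Let $v\in B(p,p\cdot\omega_i)$ satisfy $v\succsim_ix_i$. For each $n$, we have $v\in U_i(x_i^n)$ and $(\omega,p)\in O_n$, so (b) provides $v^n\sim_ix_i^n$ with $\|v^n-v\|\leq1/n$. Then $x_i\succsim_iv^n$ for all $n$, and continuity gives $x_i\succsim_iv$. Hence $x_i$ is maximal in $B(p,p\cdot\omega_i)$, and $(p,x)$ is an equilibrium at $\omega$.
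\end{proof}

\end{document}
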